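# A short proof that pseudo-disc graphs have conflict-free colorings with O(log n) colors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keller and Smorodinsky proved that the intersection graph of $n$ pseudo-discs has a conflict-free coloring with $O(\log n)$ colors with respect to pointed neighborhoods, and that this is tight. We give a short proof in which no region is shrunk, swept or rerouted. We draw the Delaunay graph naively and observe that, for any two vertices, the matrix of crossing parities has all its $2\times2$ sums equal to zero. Such a matrix can be cleared by pulling edges over vertices, and then the Hanani–Tutte theorem applies.

## 1. Introduction

A *family of pseudo-discs* is a family of closed Jordan regions in the plane, any two of whose boundaries share at most two points. We assume neither smoothness nor general position. In the intersection graph, the *pointed neighborhood* $N(w)$ consists of the regions other than $w$ that meet $w$. A vertex coloring is *conflict-free* if every nonempty $N(w)$ contains some color exactly once.

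We prove the main theorem of Keller and Smorodinsky [8, Theorem 1.3], with explicit constants.

**Theorem 1.** *The intersection graph of any $n$ pseudo-discs has a conflict-free coloring with at most $1+\log_{8/7}n$ colors. For every $n\ge3$, there are $n$ discs whose intersection graph requires more than $\log_2(n/3)$ colors.*

The central object is the *Delaunay graph* $D(\mathcal S,\mathcal W)$ of two families of regions. Its vertex set is $\mathcal S$. A pair $uv$ is an edge if some $W\in\mathcal W$, called a *witness*, meets $u$, $v$ and no other member of $\mathcal S$. Once these graphs are known to be sparse, the coloring argument is short and standard. The difficulty is in the geometry.

### Previous proofs

- Keller and Smorodinsky [8] split off a maximum independent set and color the two parts by different arguments. One uses Pinchasi's continuous shrinking lemma and his planarity lemma. The other prunes the family and applies the Hanani–Tutte theorem to a drawing defined by three cases.
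- Keszegh [9] proved that $D(\mathcal S,\mathcal W)$ is planar for any two families of pseudo-discs, together with a 4-coloring theorem that implies the $O(\log n)$ bound. His planarity proof is short when each member of $\mathcal S$ has a *private point*, lying in no other member. He reduces the general case to this one by repeated surgery on the regions, using the shrinking lemma and the Snoeyink–Hershberger sweeping theorem.
- Aronov, Donakonda, Ezra and Pinchasi [1] found the private-point argument independently. They obtain a linear bound on the number of edges, which is enough for coloring. For regions without private points, they use the union-complexity theorem of Kedem, Livne, Pach and Sharir and the Clarkson–Shor technique.
- Raman and Ray [10] and Raman and Singh [11] prove stronger theorems, on planar and bounded-genus supports. Their proofs repeatedly modify the arrangement or a graph representing it.

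Huang, Qi, Rong and Xu [7] avoid private points in a special case. When the witnesses are points, they exclude a $K_5$ subgraph using a drawing tailored to five regions.

### What is new

The contribution is a direct proof of Keszegh's planarity theorem (Lemma 3). The new step is identity (1) and its use to correct the drawing. It shows that private points are unnecessary, and so it replaces the pruning, shrinking, sweeping and union-complexity arguments above. We also treat pointed neighborhoods directly, so one coloring argument suffices and no independent set is split off.

The other ingredients are known. Lemma 2 is from [2], the initial drawing and the treatment of bridges follow [1, 9], the coloring scheme is from [5, 12], and the lower bound follows [5, 8]. All of them are proved here.

### Standard facts used

**(a)** Two closed polygonal curves in general position, not necessarily simple, cross an even number of times.

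**(b)** (Hanani–Tutte [4, 13].) A graph is planar if it has a drawing in which any two edges without a common vertex cross an even number of times. Self-crossings are allowed, since they can be removed by reconnecting the edge locally.

**(c)** A simple planar graph on $m\ge1$ vertices has fewer than $3m$ edges.

**(d)** If $A,B$ belong to a family of pseudo-discs and neither contains the other, then $A\setminus B$ is path-connected. The appendix checks this familiar fact, allowing for tangencies.

## 2. The Delaunay graph is planar

We begin with a lemma of Buzaglo, Pinchasi and Rote [2]. The proof by closing up the paths also appears in [7].

**Lemma 2.** *Let $A,B$ belong to a family of pseudo-discs. Let $\alpha$ be a path in $A$ with both ends outside $B$, and let $\beta$ be a path in $B$ with both ends outside $A$. Then any sufficiently close polygonal approximations of $\alpha$ and $\beta$ in general position cross an even number of times.*

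*Proof.* By (d), we can join the ends of $\alpha$ by a path $\alpha'$ in $A\setminus B$, and the ends of $\beta$ by a path $\beta'$ in $B\setminus A$. Then $\alpha'$ misses $\beta\cup\beta'$, and $\beta'$ misses $\alpha\cup\alpha'$. By compactness, this remains true for close approximations. So the only crossings between the closed curves $\alpha\cup\alpha'$ and $\beta\cup\beta'$ are those between $\alpha$ and $\beta$. Apply (a). ∎

**Lemma 3.** *If $\mathcal S$ and $\mathcal W$ are each a family of pseudo-discs and $\mathcal S$ is finite, then $D(\mathcal S,\mathcal W)$ is planar.*

*Proof.* Choose an arbitrary point $p_u\in u$ for each $u\in\mathcal S$, and a witness $W_e$ for each edge $e$. Draw $e=uv$ in three pieces:

- a *leg* $\ell_{u,e}$ inside $u$, from $p_u$ to a point of $u\cap W_e$;
- a leg $\ell_{v,e}$ inside $v$, from $p_v$ to a point of $v\cap W_e$;
- a *bridge* inside $W_e$, joining these two points of $W_e$.

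We count crossings in a polygonal approximation of this drawing in general position. We take it so close that disjoint pieces stay disjoint and the finitely many applications of Lemma 2 below are valid.

**Bridges.** Let $e,f$ be edges without a common vertex. Then $W_e$ misses both regions of $f$, and $W_f$ misses both regions of $e$. So the bridge of either edge misses the legs of the other. Also, the ends of either bridge lie outside the witness of the other edge. By Lemma 2, the two bridges cross an even number of times.

**Legs.** For each pair of distinct vertices $u,v$, form a matrix $M=M_{uv}$ over $\mathbb Z_2$. Its rows are the edges containing $u$ but not $v$. Its columns are the edges containing $v$ but not $u$. The entry $M(e,f)$ is the parity of the number of crossings between $\ell_{u,e}$ and $\ell_{v,f}$.

For distinct rows $e,e'$, the legs $\ell_{u,e}$ and $\ell_{u,e'}$ together form a path in $u$. Its ends lie in $W_e$ and $W_{e'}$, hence outside $v$. Likewise, distinct columns $f,f'$ give a path in $v$ with both ends outside $u$. Lemma 2, applied to these two paths, gives

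$$M(e,f)+M(e,f')+M(e',f)+M(e',f')=0. \tag{1}$$

To *flip* a row or column is to add $1$ to all its entries. Flips preserve (1). If $M$ is nonempty, flip columns to make the first row zero, and then flip other rows to make the first column zero. By (1), the whole matrix is now zero.

**Flips can be made in the drawing.** To flip row $e$ of $M_{uv}$, pull a thin finger out of $\ell_{u,e}$ and over the point $p_v$, avoiding all other ends of pieces. This is the usual finger move, and it need not stay inside any region. The two sides of the finger create crossings in pairs, while its tip crosses each leg starting at $p_v$ once.

Thus the only parities between distinct pieces that change are those between $\ell_{u,e}$ and the legs starting at $p_v$. Row $e$ of $M_{uv}$ is flipped. No other entry of any matrix changes, and no parity involving a bridge changes. Columns are flipped in the same way. We can therefore make all the matrices zero.

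If $e,f$ have no common vertex, the crossing parity of a leg of $e$ and a leg of $f$ is an entry of one of these matrices. So every piece of $e$ now crosses every piece of $f$ an even number of times. By (b), the graph is planar. ∎

## 3. The upper bound

Let $\mathcal F$ be a family of $n$ pseudo-discs. For $S\subseteq\mathcal F$, call the sets $N(w)\cap S$ with $w\in\mathcal F$ the *traces* on $S$.

**Lemma 4.** *Every $S\subseteq\mathcal F$ can be partitioned into at most $8$ classes so that no class contains a trace on $S$ of size at least $2$.*

*Proof.* We use induction on $|S|$, the empty case being trivial. Let $G_S$ be the graph on $S$ whose edges are the traces of size $2$. The edges arising from $w\notin S$ form $D(S,\mathcal F\setminus S)$, so there are fewer than $3|S|$ of them by Lemma 3 and (c). At most $|S|$ further edges arise from $w\in S$. Hence $G_S$ has a vertex $v$ of degree at most $7$.

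Partition $S\setminus\{v\}$ by induction into $8$ possibly empty classes, and add $v$ to a class containing none of its neighbors in $G_S$. Let $T$ be a trace on $S$ with $|T|\ge2$. If $|T\setminus\{v\}|\ge2$, then $T$ meets two classes by induction. Otherwise $T$ is an edge of $G_S$ at $v$, and it meets two classes by the placement of $v$. ∎

Put $S_1=\mathcal F$. While $S_i$ is nonempty, apply Lemma 4 to it, give color $i$ to a largest class $C_i$, and put $S_{i+1}=S_i\setminus C_i$. If $t$ colors are used, then

$$1\le |S_t|\le(7/8)^{t-1}n,$$

so $t\le1+\log_{8/7}n$.

Let $i$ be the largest color in a nonempty neighborhood $N(w)$. Then the trace $N(w)\cap S_i$ is contained in the class $C_i$, so it has exactly one element. Thus color $i$ occurs exactly once in $N(w)$, and the coloring is conflict-free.

## 4. The lower bound

Let $m=2^k$ be the largest power of two with $3m\le n$. For $1\le i\le m$, let $B_i$ be the disc of radius $m$ centered at $(i,0)$.

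Call $\{1,\dots,m\}$, its two halves, their halves, and so on down to singletons, the *blocks*. There are $2m-1$ blocks. For a block $I$ with midpoint $c$, put

$$x_I=\left(c,\sqrt{m^2-|I|^2/4}\right).$$

These points are distinct, and

$$x_I\in B_i\iff |i-c|\le |I|/2\iff i\in I.$$

Add pairwise disjoint discs centered at the points $x_I$, so small that the disc at $x_I$ has neighborhood exactly $\{B_i:i\in I\}$. Add isolated discs to bring the total to $n$.

In a conflict-free coloring, some color occurs exactly once on each block. If the block is not a singleton, that color is absent from one of its halves. By induction, a block of size $2^j$ carries at least $j+1$ colors. So at least $k+1>\log_2(n/3)$ colors are needed. This completes the proof of Theorem 1. ∎

## 5. Remarks

**Two families.** Let $\mathcal S$ be a family of $n$ pseudo-discs, and let $\mathcal W$ be any family of pseudo-discs. Run Section 3 with the sets $\{u\in\mathcal S:u\cap W\ne\emptyset\}$, for $W\in\mathcal W$, in place of the neighborhoods. Each $G_S$ is now planar, so $6$ classes suffice and we get a conflict-free coloring with at most $1+\log_{6/5}n$ colors. This recovers Keszegh's logarithmic bound [9], and with it the theorem on discs with respect to all discs [8, Theorem 1.4].

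**Lists.** Cheilaris, Smorodinsky and Sulovský [3] proved the following. Suppose every induced subhypergraph of an $n$-vertex hypergraph has a $k$-coloring with no monochromatic edge of size at least $2$. Then a conflict-free coloring can be chosen from any lists of size at least $1+\log_{k/(k-1)}n$. Hence Theorem 1 and the preceding remark also hold for list colorings, which includes [8, Theorem 1.5].

**Non-piercing regions.** The upper-bound proof uses only that the regions are path-connected and satisfy (d). It therefore applies unchanged to non-piercing regions, which may have holes and whose boundaries may cross many times.

## Appendix: proof of (d)

By the Schoenflies theorem, any subset of a closed Jordan region that contains the region's interior is path-connected. We show that $A\setminus B$ is such a set.

The set $\partial B\setminus\partial A$ has at most two components. At least one lies outside $A$, since otherwise $\partial B\subseteq A$ and so $B\subseteq A$. Hence $\partial B\cap\operatorname{int}A$ is either empty or a single open arc with two distinct ends on $\partial A$.

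In the first case, $\operatorname{int}A$ is connected, misses $\partial B$, and is not contained in $B$. So $\operatorname{int}A\subseteq A\setminus B\subseteq A$.

In the second case, the arc cuts $A$ into two Jordan regions $A_1,A_2$. The interior of each is contained in $B$ or disjoint from $B$. Points of the arc are limits of interior points of $B$, so one of the regions, say $A_2$, lies in $B$. Since $A\not\subseteq B$, the interior of $A_1$ misses $B$. So $\operatorname{int}A_1\subseteq A\setminus B\subseteq A_1$. ∎
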